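\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}

\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}

\begin{document}
\title[Embeddings of commutative groups of corank one]
{Embeddings of commutative groups of corank one are toric: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\GG=T\times\GG_a$ be the product of a torus and the additive group over an
algebraically closed field of characteristic zero. Arzhantsev and Kotenkova showed
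that every normal equivariant embedding of $\GG$ is a toric variety on which $\GG$
acts by means of a Demazure root. We deduce this theorem from Sumihiro's local
linearization theorem and the elementary fact that a translation invariant space of
regular functions on $\GG$ is spanned by monomials.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero, and all
varieties are irreducible and separated. Fix a torus $T$ and put $\GG=T\times\GG_a$.
Groups of this form are the connected commutative linear algebraic groups of
{\itshape corank one}. A {\itshape $\GG$-embedding} is a $\GG$-variety $X$ with a
chosen point $x$ whose orbit is open and whose stabilizer is trivial. The orbit map
identifies $\GG$ with an open subset of $X$.

Normal embeddings of a torus are classified by fans, see \cite{KKMS}, \cite{Oda},
\cite{CLS}. Embeddings of vector groups behave differently: they may come in
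continuous families \cite{HT}, and already in dimension two they need not be toric
\cite{DL}. Arzhantsev and Kotenkova \cite[Theorem~2]{AK} proved that corank one stays
within toric geometry. On any normal $\GG$-embedding the action of $T$ extends to a
toric structure normalizing $\GG_a$, and so the embedding is described by a fan and
one of its Demazure roots. This result is an input to the classification of algebraic
monoids of corank one, see \cite[Proposition~1]{ABZ} and \cite[Proposition~1]{Za}.

The proof in \cite{AK}, the only one we know of, has three stages. Affine embeddings
are treated by means of polyhedral divisors \cite{AH} and the classification of
horizontal locally nilpotent derivations \cite{Li}. For a complete embedding one uses
finite generation of the Cox ring, lifts the action to its spectrum, and descends the
toric structure found there. Finally, an arbitrary embedding is completed
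equivariantly, and a study of the orbits of root subgroups shows that the new torus
preserves it.

The purpose of this note is to give a shorter proof of the same theorem
(Theorem~\ref{tmain}) that needs none of these tools. The missing one-dimensional
torus can be written down in advance: it acts on $\GG$ by the {\itshape dilations}
\begin{equation}\label{dil}
\lambda*(t,s)=(t,\lambda s),\qquad \lambda\in\GG_m,\quad t\in T,\quad s\in\GG_a.
\end{equation}
We observe that a subspace of $\KK[\GG]$ invariant under translations is
automatically invariant under dilations. Applied to the coordinate algebra of an
affine embedding, this extends the dilations to the embedding. Applied to ideals, it
shows that they preserve every $\GG$-orbit, and this allows us to pass to invariant
open subsets. The general case follows by taking affine cones and gluing. Besides the
dictionary between toric varieties and fans, we quote only Sumihiro's theorem that an
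action of a connected linear group on a normal variety is locally linear.

Several ideas are borrowed. The reduction to an affine variety acted on by a larger
group of corank one comes from \cite{AK}; we use the ordinary affine cone in place of
the spectrum of the Cox ring. Lemma~\ref{lmon} is a form of the classical description
of translation invariant spaces of exponential polynomials, and invariant spaces of
polynomials are a familiar tool for embeddings of vector groups, see \cite{HT} and
\cite{AZ}. For noncommutative affine monoids of corank one, Zaitseva
\cite[Proposition~1]{Za} also obtains the toric structure from a torus acting on the
group itself; see \cite{Bi} for surfaces. That torus comes from left and right
multiplications, and for the commutative case she refers to \cite{AK}.

Section~\ref{sec2} is devoted to invariant subspaces of $\KK[\GG]$. In
Sections~\ref{sec3} and~\ref{sec4} the dilations are extended to affine and to
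quasi-projective embeddings. In Section~\ref{sec5} we show that such an extension
yields a fan and a Demazure root. The theorem is proved in Section~\ref{sec6}, which
ends with two examples.

\section{Invariant subspaces of $\KK[\GG]$}\label{sec2}

Let $s$ be the coordinate on $\GG_a$. The algebra $\KK[\GG]=\KK[T][s]$ has a basis of
{\itshape monomials} $\chi s^j$, where $\chi$ is a character of $T$ and
$j\geqslant0$. The action \eqref{dil} corresponds to the grading of $\KK[\GG]$ by the
degree in $s$.

\begin{lemma}\label{lmon}
Let $W\subseteq\KK[\GG]$ be a linear subspace invariant under translations by
elements of $\GG$. Then $W$ is spanned by monomials. In particular, $W$ is graded by
the degree in~$s$.
\end{lemma}

\begin{proof}
Being $T$-invariant, $W$ is the sum of its weight spaces. So
$W=\bigoplus_\chi\chi W_\chi$, where each $W_\chi\subseteq\KK[s]$ is invariant under
$s\mapsto s+1$. If $p\in W_\chi$ has degree $d>0$, then $p(s+1)-p(s)\in W_\chi$ has
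degree exactly $d-1$, as the characteristic is zero. Hence together with a polynomial
of degree $d$ the space $W_\chi$ contains polynomials of all smaller degrees, and
therefore it contains $1,s,\ldots,s^d$.
\end{proof}

\section{The affine case}\label{sec3}

Normality is not required in this section or in the next one.

\begin{proposition}\label{paff}
Let $Y$ be an affine $\GG$-variety and $y\in Y$ be a point with a dense orbit. Then
there is a regular action $*$ of $\GG_m$ on $Y$ such that
\begin{equation}\label{ext}
\lambda*\bigl((t,s)y\bigr)=(t,\lambda s)y .
\end{equation}
This action commutes with $T$ and preserves every $\GG$-orbit.
\end{proposition}

\begin{proof}
The orbit map $\GG\to Y$, $g\mapsto gy$, is dominant and equivariant, so it
identifies $\KK[Y]$ with a translation invariant subalgebra of $\KK[\GG]$. By
Lemma~\ref{lmon} this subalgebra is graded. The grading defines a $\GG_m$-action on
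$Y$ for which the orbit map is equivariant, and this is \eqref{ext}. The action
commutes with $T$ on the dense orbit, hence everywhere.

The ideal of a closed $\GG$-invariant subset of $Y$ is also a translation invariant
subspace of $\KK[\GG]$. By Lemma~\ref{lmon} it is graded, so the subset is
$\GG_m$-invariant. It remains to note that a $\GG$-orbit $O$ is the difference of the
closed $\GG$-invariant subsets $\overline{O}$ and $\overline{O}\setminus O$.
\end{proof}

\section{The quasi-projective case}\label{sec4}

\begin{proposition}\label{pqp}
Let $V$ be a finite-dimensional rational $\GG$-module and $(U,x)$ be a
$\GG$-embedding which is an invariant locally closed subvariety of $\PP(V)$. Then the
dilations extend to a regular $\GG_m$-action on $U$ preserving every $\GG$-orbit.
\end{proposition}

\begin{proof}
Let $\pi\colon V\setminus\{0\}\to\PP(V)$ be the projection. Put
$\widehat U=\pi^{-1}(U)$, let $Y$ be the closure of $\widehat U$ in $V$, and take
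$y\in\pi^{-1}(x)$. The group $\widehat\GG=(\KK^\times\times T)\times\GG_a$ acts on
$V$, the first factor acting by scalars. The orbit $\widehat\GG y=\pi^{-1}(\GG x)$ is
dense in $\widehat U$, and so in $Y$.

The group $\widehat\GG$ is again the product of a torus and $\GG_a$, so
Proposition~\ref{paff} applies to its action on $Y$. We obtain a $\GG_m$-action on
$Y$ that commutes with scalars and preserves all $\widehat\GG$-orbits. In particular,
it preserves $\widehat U$. Since $\pi$ has local sections, it descends to a regular
action on $U$. The latter preserves all $\GG$-orbits, and by \eqref{ext} it restricts
to \eqref{dil} on the open orbit.
\end{proof}

\section{Toric varieties and Demazure roots}\label{sec5}

Let $\TT$ be a torus, $M$ its character lattice, and $N$ the dual lattice. We need
the following standard facts, see \cite[Chapter~I]{KKMS} or
\cite[Chapters~3 and~4]{CLS}. A normal $\TT$-embedding $X$ is given by a fan $\Sigma$
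in $N_\QQ$. The nonempty $\TT$-invariant affine open subsets of $X$ are exactly the
charts $U_\sigma=\spec\KK[\sigma^\vee\cap M]$ with $\sigma\in\Sigma$. The invariant
prime divisors $D_\rho$ correspond to the rays $\rho$ of $\Sigma$, and
$\ord_{D_\rho}\chi^m=\langle n_\rho,m\rangle$, where $n_\rho\in N$ is the primitive
generator of $\rho$ and $m\in M$.

A vector $e\in M$ is a {\itshape Demazure root} of $\Sigma$ with distinguished ray
$\rho$ if
\begin{enumerate}
\item[(R1)] $\langle n_\rho,e\rangle=-1$, and $\langle n_{\rho'},e\rangle\geqslant0$
for all other rays $\rho'$ of $\Sigma$;
\item[(R2)] $\sigma+\rho\in\Sigma$ for every $\sigma\in\Sigma$ on which $e$ vanishes.
\end{enumerate}
We say that a $\GG$-embedding $X$ {\itshape comes from the pair} $(\Sigma,e)$ if $X$
is the toric variety of $\Sigma$, the torus $T$ acts as $\Ker\chi^e\subseteq\TT$, and
$\GG_a$ acts as the root subgroup of $e$. The last condition means that the
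automorphism $h_a$ of $X$ defined by $a\in\GG_a$ satisfies
\begin{equation}\label{root}
\chi^m\circ h_a=\chi^m(1+a\chi^e)^{\langle n_\rho,m\rangle}
\quad\text{for all } m\in M.
\end{equation}

The description of normalized $\GG_a$-actions by roots goes back to Demazure
\cite{De}; see also \cite[Section~3.4]{Oda}. In the next proposition we check (R1)
and (R2) directly, so that no assumption of smoothness or completeness is involved.

\begin{proposition}\label{proot}
Let $X$ be a normal $\GG$-embedding, and assume that the dilations extend to a
regular $\GG_m$-action on $X$. Then $X$ is toric with the acting torus
$\TT=T\times\GG_m$, this torus normalizes $\GG_a$, and $X$ comes from a pair
$(\Sigma,e)$.
\end{proposition}

\begin{proof}
On $\GG$, and hence on $X$, the dilations commute with $T$ and satisfy
$\lambda*h_a(z)=h_{\lambda a}(\lambda*z)$. So $\TT$ acts on $X$ and normalizes
$\GG_a$. The point $(t,s)=(1,1)$ has a trivial stabilizer in $\TT$, and its orbit is
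the open subset $T\times(\AA^1\setminus\{0\})$ of $\GG$, which we identify with
$\TT$. Thus $X$ is toric. Let $\Sigma$ be its fan.

Write $N=N_T\oplus\ZZ$, where $N_T$ is the lattice of one-parameter subgroups of $T$.
The invariant affine open subset $\GG=T\times\AA^1$ is the chart $U_\rho$ of the ray
$\rho$ with $n_\rho=(0,1)$. Define $e\in M$ by $\chi^e=s^{-1}$. Then
$\langle n_\rho,e\rangle=-1$ and $\Ker\chi^e=T$. Formula \eqref{root} holds because
$h_a$ fixes the characters of $T$ and replaces $s$ by $s+a=s(1+a\chi^e)$.

Let us check (R1). For $\rho'\ne\rho$ the divisor $D_{\rho'}$ is an irreducible
component of $X\setminus\GG$, so it is invariant under the connected group $\GG_a$.
Therefore $s$ and $s+1$ have the same order along $D_{\rho'}$. This order is not
positive, since the two functions differ by $1$. Hence
$\langle n_{\rho'},e\rangle=-\ord_{D_{\rho'}}s\geqslant0$.

Let us check (R2). If $e$ vanishes on $\sigma\in\Sigma$, then
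$\sigma\subseteq(N_T)_\QQ$ and $U_\sigma=Z\times(\AA^1\setminus\{0\})$, where $Z$ is
the affine toric $T$-variety with the cone $\sigma$. Consider the morphism
$$
\varphi\colon Z\times\AA^1\to X,\qquad \varphi(z,a)=h_{a-1}(z,1).
$$
On the dense subset $T\times\AA^1$ it is the inclusion of $\GG$. It follows that
$\varphi$ is $\TT$-equivariant, is $\GG_a$-equivariant for translations of $\AA^1$,
and restricts to the inclusion of $U_\sigma$ on $Z\times(\AA^1\setminus\{0\})$. By
$\GG_a$-equivariance, $\varphi$ is an open embedding on each of the subsets
$Z\times(\AA^1\setminus\{a\})$. Any two points lie in one such subset, so $\varphi$
is injective and hence an open embedding. Its image is a $\TT$-invariant affine open
subset of $X$ with the cone $\sigma+\rho$. Thus $\sigma+\rho\in\Sigma$.
\end{proof}

\section{The general case}\label{sec6}

We use the following result of Sumihiro \cite[Theorem~1 and Lemma~8]{Su}; see also
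\cite[Theorem~1.1]{KKLV} and the introduction of \cite{Br}.

\begin{theorem}[Sumihiro]\label{tsum}
Let a connected linear algebraic group $G$ act on a normal variety $X$. Then $X$ is
covered by $G$-invariant open subsets, each of which is equivariantly isomorphic to a
locally closed subvariety of $\PP(V)$ for some finite-dimensional rational
$G$-module~$V$.
\end{theorem}

Now we can prove the theorem of Arzhantsev and Kotenkova.

\begin{theorem}\label{tmain}
Let $X$ be a normal embedding of the group $\GG=T\times\GG_a$. Then the action of $T$
extends to an action of the torus $\TT=T\times\GG_m$ that normalizes $\GG_a$ and
makes $X$ a toric variety. The embedding comes from a pair $(\Sigma,e)$ consisting of
the fan of $X$ and a Demazure root of this fan. Moreover, every $\GG$-orbit on $X$ is
$\TT$-invariant.
\end{theorem}

\begin{proof}
Cover $X$ by nonempty open subsets $U_i$ as in Theorem~\ref{tsum}. Each $U_i$ meets
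the open orbit and is invariant, so it contains this orbit and is a $\GG$-embedding.
By Proposition~\ref{pqp}, the dilations extend to an action $\GG_m\times U_i\to U_i$
preserving all $\GG$-orbits. Any two of these morphisms agree on the dense subset
$\GG_m\times\GG$. As $X$ is separated, they agree wherever both are defined. So they
glue to a regular action of $\GG_m$ on $X$ that extends the dilations and preserves
all $\GG$-orbits. Proposition~\ref{proot} gives the remaining assertions.
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{tmain} is \cite[Lemma~2]{AK}. There it is derived
from the orbit structure of root subgroups and is needed to prove the theorem, while
here it comes from Lemma~\ref{lmon} along with the torus action. It implies that
$\GG$ has only finitely many orbits on $X$.
\end{remark}

The first example below illustrates the construction, and the second shows where the
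assumptions on the group and on the field enter.

\begin{example}
Let $T=\GG_m$ and embed $\GG$ into $\PP^2$ by $(t,s)\mapsto[ts:t:1]$,
cf.~\cite[Example~3]{AK}. The dilations extend as
$\lambda*[z_0:z_1:z_2]=[\lambda z_0:z_1:z_2]$. The orders of $t=z_1/z_2$ and
$s=z_0/z_1$ along the lines $z_0=0$, $z_1=0$, $z_2=0$ give the generators $(0,1)$,
$(1,-1)$, $(-1,0)$ of the rays of $\Sigma$. The root $e=(0,-1)$ takes the values
$-1$, $1$, $0$ on them.
\end{example}

\begin{example}
Lemma~\ref{lmon} fails in corank two. The span of $1$, $s_1$ and $s_2+s_1^2$ in
$\KK[\GG_a^2]$ is translation invariant, but it is not preserved by
$(s_1,s_2)\mapsto(\lambda s_1,\lambda s_2)$ with $\lambda\ne1$. The lemma also fails
in characteristic $p>0$, as the span of $1$ and $s^p+s$ in $\KK[\GG_a]$ shows.
\end{example}

\end{document}
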